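\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Feg}{Feg}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\title[On the $b$-invariants of projective characters]{On the $b$-invariants of projective and constructible characters of $G(l,1,n)$}
\author{Claude}
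\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every projective indecomposable character of an Ariki--Koike algebra has a unique constituent of minimal $b$-invariant, and we compute this constituent. The result holds over any field, and the Hecke parameter $v\neq1$ may be a root of unity. At spetsial parameters, we show that every constructible character of $G(l,1,n)$ contains the special character of its family, and that the constructible characters span the fixed space of the Fourier transform. This answers a question of Bonnaf\'e and proves three conjectures of Jacon and Lacabanne. We also deduce that the Calogero--Moser cellular characters at spetsial parameters contain a special character and are fixed by the Fourier transform.
\end{abstract}

\maketitle

\section{Introduction}

Lusztig's theory of families for a Weyl group involves two kinds of distinguished characters. Each family has one special character, which is its unique member of minimal $b$-invariant. It also supports several constructible characters, which are the characters of the left cells. Each of them contains the special character and is fixed by the Fourier transform of the family \cite{Lu82,Lu84}. For a finite Coxeter group with unequal parameters, Bonnaf\'e \cite{Bo} showed that a constructible character still has a unique constituent of minimal $b$-invariant.

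For the complex reflection group $G(l,1,n)$, families and Fourier matrices were constructed by Malle \cite{Ma}, and there are two candidates for the characters of left cells. Leclerc and Miyachi \cite{LM} define constructible characters by evaluating at $q=1$ the canonical basis of an irreducible $U_q(\mathfrak{sl}_\infty)$-module in a Fock space of level $l$. Bonnaf\'e and Rouquier \cite{BR} define Calogero--Moser cellular characters, and prove that each has a unique constituent of minimal $b$-invariant. Bonnaf\'e \cite{Bo} asked whether the characters of Leclerc and Miyachi have the same property.

Jacon and Lacabanne \cite{JL} described the character of minimal $b$-invariant in a family. On the basis of computer calculations, they then stated three conjectures on canonical bases \cite[\S6.2]{JL}:
\begin{enumerate}
\item[(C1)] every vector of the canonical basis has a unique constituent of minimal $b$-invariant;
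\item[(C2)] for the multicharges $(s+1,\ldots,s+1,s,\ldots,s)$, this constituent is the one of minimal $b$-invariant in the whole family;
\item[(C3)] for the spetsial multicharge $(s+1,s,\ldots,s)$, its multiplicity is given by a formula involving Schur elements, modelled on \cite[Remarque 5.7]{MR}.
\end{enumerate}
In level two one has the closed formula of \cite{LM}. In higher level, closed formulas are known only for particular vectors, see \cite{JL2}.

By Ariki's theorem, the constructible characters are the projective indecomposable characters of an Ariki--Koike algebra over $\C$ whose parameter $v$ is not a root of unity. Our main result shows that neither restriction is needed for (C1). For $l$-partitions $\mu$ and $\nu$ of $n$, write $\mu\unlhd\nu$ if every partial sum of the sequence
\[
(\mu^{(1)}_1,\mu^{(2)}_1,\ldots,\mu^{(l)}_1,\mu^{(1)}_2,\mu^{(2)}_2,\ldots)
\]
is at most the corresponding partial sum for $\nu$. If $\mu\lhd\nu$, then $b(\mu)>b(\nu)$.

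\begin{thm}\label{thm:A}
Let $\cH_n$ be an Ariki--Koike algebra over an arbitrary field, with non-zero parameters $v\neq1$ and $Q_1,\ldots,Q_l$. Let $D$ be a simple $\cH_n$-module. The set of $l$-partitions $\mu$ such that $D$ is a composition factor of the Specht module $S^\mu$ has a greatest element $m(D)$ for $\unlhd$. In particular, the character of the projective cover of $D$ has a unique constituent of minimal $b$-invariant.
\end{thm}

The $l$-partition $m(D)$ is obtained from a standard label of $D$ by an algorithm which does not involve the characteristic of the field, see Theorem \ref{thm:algo}. To our knowledge, Theorem \ref{thm:A} is new at roots of unity even for the Hecke algebras of type $B$. It should not be confused with the theory of canonical basic sets \cite{GJ}, which concerns the $a$-invariant: the map $D\mapsto m(D)$ is in general far from injective.

Our second result extends to $G(l,1,n)$ the properties of left cells recalled above, and characterizes the span of the constructible characters.

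\begin{thm}\label{thm:B}
Let $\bs=(1,0,\ldots,0)$. Let $\gamma=\sum_\mu a_\mu\chi_\mu$ be either a constructible character or a Calogero--Moser cellular character of $G(l,1,n)$ for this multicharge, and let $\spe$ be the special $l$-partition of its family.
\begin{enumerate}
\item[(a)] We have $a_\mu\leq a_{\spe}$ for all $\mu$. In particular $a_{\spe}>0$.
\item[(b)] The character $\gamma$ is fixed by the Fourier transform, and $\sum_\mu a_\mu\Deg_\mu=\sum_\mu a_\mu\Feg_\mu$, where $\Deg$ and $\Feg$ denote generic and fake degrees.
\item[(c)] We have $a_{\spe}=\sum_\mu a_\mu/\xi_\mu$, where $\xi_\mu$ is the leading coefficient of the Schur element of $\mu$.
\end{enumerate}
Conversely, every class function fixed by the Fourier transform is a linear combination of constructible characters.
\end{thm}

Part (a) holds for all the multicharges of (C2), so the three conjectures follow. We do not use the conjecture of \cite{La} comparing the two kinds of characters.

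The proof of Theorem \ref{thm:A} combines two ideas. The first is an operation on symbols, called folding, which can only increase decomposition numbers. It comes from the level two formula of \cite{LM}, and is close to the inequalities between products of minors used by Rhoades--Skandera \cite{RS} and Lam--Postnikov--Pylyavskyy \cite{LPP}. The second is to view the $b$-invariant as a convex function on a set of lattice points determined by $D$. We deform this function until its minimum is at the label of $D$. When the deformation is undone, the minimum moves by folds.

\medskip

Section \ref{sec:AK} collects what we need on Ariki--Koike algebras, and Section \ref{sec:fold} introduces folding. Theorem \ref{thm:A} is proved in Section \ref{sec:min}. Theorem \ref{thm:B} is proved in Section \ref{sec:spetsial} for constructible characters, and in Section \ref{sec:CM} for cellular characters. Section \ref{sec:questions} lists some open questions.

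\section{Ariki--Koike algebras and Fock spaces}\label{sec:AK}

\subsection{Set-up}
The irreducible characters $\chi_\mu$ of $G(l,1,n)$ are indexed by the $l$-partitions $\mu=(\mu^{(1)},\ldots,\mu^{(l)})$ of $n$. A box of $\mu$ is a triple $(a,c,i)$ with $1\leq c\leq\mu^{(i)}_a$. With the conventions of \cite{JL}, the $b$-invariant of $\chi_\mu$ is
\[
b(\mu)=\sum_{(a,c,i)\in\mu}\bigl(l(a-1)+i-1\bigr).
\]

Let $\Bbbk$ be a field and let $v\neq1,Q_1,\ldots,Q_l\in\Bbbk^\times$. The Ariki--Koike algebra $\cH_n$ has generators $T_0,\ldots,T_{n-1}$, subject to the braid relations of type $B$ and to
\[
(T_0-Q_1)\cdots(T_0-Q_l)=0,\qquad (T_k-v)(T_k+1)=0\quad(k\geq1).
\]
Let $e\in\{2,3,\ldots,\infty\}$ be the order of $v$. Congruence modulo $\infty$ means equality. The algebra $\cH_n$ is cellular, with Specht modules $S^\mu$ as cell modules \cite[Chapter 5]{GJ}, so we may extend $\Bbbk$ freely. The projective indecomposable character attached to a simple module $D$ is $\sum_\mu[S^\mu:D]\chi_\mu$.

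Suppose that the $Q_i$ lie in several cosets of $v^\Z$, and group the components accordingly. By \cite{DM}, a simple module $D$ corresponds to a tuple $(D_\alpha)$ of simple modules for smaller Ariki--Koike algebras, one for each coset $\alpha$, and
\begin{equation}\label{eq:DM}
[S^\mu:D]=\prod_\alpha[S^{\mu_\alpha}:D_\alpha].
\end{equation}
A factor is understood to be zero if the sizes do not match. If there is only one coset, we rescale $T_0$ and write $Q_i=v^{s_i}$ for a multicharge $\bs\in\Z^l$. The content of the box $(a,c,i)$ is then $c-a+s_i$.

\subsection{Formal characters}\label{sec:formal}
The algebra $\cH_n$ is a quotient of the affine Hecke algebra of $\GL_n$. Let $\mathcal{R}$ be the direct sum over $n$ of the Grothendieck groups of finite dimensional modules over these affine Hecke algebras. It is a ring under parabolic induction. We write $M\leq M'$ if $M'-M$ is the class of a module. This relation is preserved on multiplying by the class of a module.

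The formal character of a module records the generalized joint eigenvalues of the polynomial generators. It defines an injective ring homomorphism from $\mathcal{R}$ to a shuffle algebra, see \cite{Gr}, or \cite[\S5.3]{Kl} for the degenerate case. The formal character of $S^\mu$ is the sum, over the standard tableaux of shape $\mu$, of the sequences of the values $Q_iv^{c-a}$ of the successive boxes. Hence $\mathcal{R}$ is commutative, and
\begin{equation}\label{eq:prod}
[S^\mu]=[S^{\mu^{(1)}}]\cdots[S^{\mu^{(l)}}],
\end{equation}
where the $i$-th factor is a level one Specht module with parameter $Q_i$. In particular, the decomposition numbers do not change if we permute the components together with the $Q_i$.

\subsection{Canonical bases}
Let $\mathcal{F}_{\bs}$ be the Fock space of multicharge $\bs$ for $U_q(\widehat{\mathfrak{sl}}_e)$, or for $U_q(\mathfrak{sl}_\infty)$ if $e=\infty$. Let $V_{\bs}$ be the submodule generated by the empty $l$-partition. The vectors of its canonical basis are written
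\[
G(\lambda,\bs)=\sum_\mu a_{\lambda,\mu}(q)\,|\mu,\bs\rangle,
\]
and $a_{\lambda,\mu}(q)\in\N[q]$ by \cite{Ug}. Ariki's theorem \cite{Ar} states that, if $\Bbbk$ has characteristic zero, the characters $\sum_\mu a_{\lambda,\mu}(1)\chi_\mu$ with $|\lambda|=n$ are the projective indecomposable characters of $\cH_n$. For $e=\infty$ they are the \emph{constructible characters} of multicharge $\bs$.

\section{Folding symbols}\label{sec:fold}

\subsection{Symbols}
The \emph{row} of charge $s$ attached to a partition $\kappa$ is the set $A=\{\kappa_a-a+s+1\mid a\geq1\}$. We put
\[
N_A(x)=\#\{y\in A\mid y>x\}\qquad(x\in\Z),
\]
and we let $[A]\in\mathcal{R}$ be the class of $S^\kappa$ for the parameter $v^s$. Note that $[A+u]=[A]$ if $u\equiv0\bmod e$.

The symbol of $\mu$ consists of the rows $\beta_i(\mu)$ of charge $s_i$ attached to its components. We abbreviate $N_{\beta_i(\mu)}$ to $N_i$. The boxes of $\mu$ in component $i$ with content $x$ are one for each index $a$ with
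\begin{equation}\label{eq:rows}
\max(s_i-x,0)<a\leq N_i(x).
\end{equation}
Two $l$-partitions are in the same \emph{family} if their symbols have the same multiset of entries, that is, if they have the same function $N_1+\cdots+N_l$. This amounts to having the same multiset of contents.

\subsection{The folding inequality}
Let $A$ and $B$ be rows of charges $s\geq s'$, and put $\delta=N_A-N_B$. Then $\delta(x)=0$ for $x\gg0$ and $\delta(x)=s-s'$ for $x\ll0$. The difference $\delta(y-1)-\delta(y)$ equals $1$ on $A\setminus B$, equals $-1$ on $B\setminus A$, and vanishes elsewhere. We define the \emph{height} of an element $y$ of the symmetric difference $A\triangle B$ to be $\min(\delta(y-1),\delta(y))$.

\begin{defn}
Let $k$ be an integer with $k<0$ or $k\geq s-s'$. The \emph{fold} of $(A,B)$ at height $k$ is the pair $(A',B')$ obtained by moving every element of $A\triangle B$ of height $k$ to the other row.
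\end{defn}

Comparing jumps gives $N_{A'}+N_{B'}=N_A+N_B$ and
\begin{equation}\label{eq:fold}
N_{A'}=N_A+\one_{\{\delta\leq k\}}\ \text{ if }k<0,\qquad
N_{A'}=N_A-\one_{\{\delta>k\}}\ \text{ if }k\geq s-s'.
\end{equation}
These indicator functions have finite support, so $A'$ and $B'$ are again rows of charges $s$ and $s'$.

\begin{prop}\label{prop:fold}
For any $\Bbbk$ and any $e$, we have $[A][B]\leq[A'][B']$.
\end{prop}

\begin{proof}
Suppose first that $\Bbbk=\mathbb{Q}(v)$ with $v$ an indeterminate. We use the description of the canonical basis in level two \cite[Theorem 3]{LM}. To each basis vector are attached a multiset of entries and a family of non-crossing arcs, which join in pairs some of the entries of multiplicity one. No unjoined entry of multiplicity one lies under an arc. At $q=1$, the vector is the sum, with coefficients $1$, of the symbols with these entries such that each arc has one end in each row and the unjoined entries of multiplicity one lie in the first row.

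Assume that $(A,B)$ occurs in such a vector. If $y<y'$ are the ends of an arc, the elements of $A\triangle B$ between them are joined in pairs. Hence $\delta(y)=\delta(y'-1)$ and $\delta(y-1)=\delta(y')$, so $y$ and $y'$ have the same height. If $y\in A\triangle B$ is unjoined, its height is the number of unjoined elements of $A\triangle B$ greater than $y$. This number lies between $0$ and $s-s'-1$, so it is not $k$.

The fold therefore exchanges the two ends of some of the arcs and does nothing else. Thus $(A',B')$ occurs in the same vector. By Ariki's theorem and \eqref{eq:prod}, the difference $[A'][B']-[A][B]$ is the class of a module over the Ariki--Koike algebra with parameters $v^s,v^{s'}$.

This algebra and its Specht modules are defined over $\Z[v^{\pm1}]$. The decomposition map attached to the specialization $\Z[v^{\pm1}]\to\Bbbk$ (see \cite[\S3.1]{GJ}) sends classes of modules to classes of modules, and Specht modules to Specht modules. The general case follows.
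\end{proof}

\begin{cor}\label{cor:fold}
Let $i\neq j$, and let $u\equiv0\bmod e$ be such that $s_i\geq s_j-u$. Let $(A',B')$ be a fold of $(\beta_i(\mu),\beta_j(\mu)-u)$. Let $\mu'$ be obtained from $\mu$ by replacing the rows $i$ and $j$ of its symbol by $A'$ and $B'+u$. Then $[S^\mu:D]\leq[S^{\mu'}:D]$ for every simple module $D$.
\end{cor}

\begin{proof}
Multiply the inequality of Proposition \ref{prop:fold} by the classes of the other rows, and use \eqref{eq:prod}.
\end{proof}

\section{The constituent of minimal $b$-invariant}\label{sec:min}

\noindent\textbf{Hypothesis.} In this section, until the proof of Theorem \ref{thm:A}, we suppose that $Q_i=v^{s_i}$ with $s_1\geq\cdots\geq s_l>s_1-e$. We fix distinct real numbers $\pi_1,\ldots,\pi_l\in[0,1)$.

\medskip

The numbers $\pi_i$ allow us to reorder the components. Define the \emph{depth} of a box $(a,c,i)$ to be $a-1+\pi_i$. Write $\mu\unlhd_\pi\nu$ if, for every real $z$, the $l$-partition $\nu$ has at least as many boxes of depth $\leq z$ as $\mu$. For $\pi_i=(i-1)/l$, this is the order $\unlhd$, and $b(\mu)$ is $l$ times the sum of the depths.

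\subsection{Diagonals}
A \emph{diagonal} is a pair $d=(x,i)\in\Z\times\{1,\ldots,l\}$. Its boxes are those of content $x$ in component $i$, and its residue is $x\bmod e$. We put
\[
\pi_d=\pi_i,\qquad\theta_d=x+i/l,\qquad N_d(\mu)=N_i(x).
\]
We write $d'<d$ if $d'$ and $d$ have the same residue and $\theta_{d'}<\theta_d$. The hypothesis on $\bs$ ensures that
\begin{equation}\label{eq:mono}
(x',i)<(x,j)\ \Longrightarrow\ s_i-x'\geq s_j-x.
\end{equation}

Given an $l$-partition $\lambda$, let $\cN_\lambda$ be the set of families of integers $N=(N_d)$ with the following properties: $N-N(\lambda)$ has finite support, its sum over each residue is zero, and
\[
\Sigma_d(N):=\sum_{d'\leq d}\bigl(N_{d'}-N_{d'}(\lambda)\bigr)\geq0\quad\text{for all }d.
\]
We write $\lambda\preceq\mu$ if $N(\mu)\in\cN_\lambda$. By \eqref{eq:rows}, this means that there is a residue-preserving bijection from the boxes of $\lambda$ to those of $\mu$ which sends each box to the same diagonal or to a smaller one. We shall use the following unitriangularity theorem.

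\begin{thm}[Webster \cite{We}, Bowman \cite{Bow}]\label{thm:tri}
Over any field, for every simple $\cH_n$-module $D$, there is an $l$-partition $\lambda_D$ such that $[S^{\lambda_D}:D]=1$, and such that $[S^\mu:D]\neq0$ implies $\lambda_D\preceq\mu$.
\end{thm}

The order $\preceq$ is the weighted dominance order of these references for the weighting given by $\bs$, up to transposing and renumbering the components. The case $e=\infty$ is the same as the case of large $e$. In characteristic zero, it is the familiar triangularity of the canonical basis for the Bruhat order on symbols.

\subsection{A family of convex functions}
Fix $\lambda$. For a real number $\tau\geq0$ and $N\in\cN_\lambda$, put
\[
\Phi_\tau(N)=\sum_d\bigl(\varphi_d(N_d)-\varphi_d(N_d(\lambda))\bigr),\qquad\text{where }
\varphi_d(p)=\frac{p(p-1)}2+(\pi_d-\tau\theta_d)p.
\]
By \eqref{eq:rows}, $\Phi_0(N(\mu))$ is the sum of the depths of the boxes of $\mu$, up to a constant.

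A \emph{move} is a pair $(d,d')$ of distinct diagonals with the same residue. It replaces $N$ by $N-\one_d+\one_{d'}$, and changes $\Phi_\tau$ by
\[
g_\tau(d,d')=N_{d'}-N_d+1+\pi_{d'}-\pi_d+\tau(\theta_d-\theta_{d'}).
\]
The move is \emph{backward} if $d'<d$, and \emph{forward} otherwise. As a function of $\tau$, the quantity $g_\tau$ is strictly increasing for backward moves and strictly decreasing for forward moves. The move is \emph{allowed} at $N$ if $N-\one_d+\one_{d'}\in\cN_\lambda$. Backward moves are always allowed, and no forward move is allowed at $N(\lambda)$.

The next lemma is an instance of the exchange property of discrete convex analysis \cite{Mu}.

\begin{lem}\label{lem:exchange}
Let $N,M\in\cN_\lambda$. There are moves $(d_k,d'_k)$, each allowed at $N$, such that
\[
M-N=\sum_k(\one_{d'_k}-\one_{d_k}),\qquad M_{d_k}<N_{d_k},\qquad M_{d'_k}>N_{d'_k}.
\]
Consequently, $N$ minimizes $\Phi_\tau$ on $\cN_\lambda$ if and only if $g_\tau\geq0$ for every move allowed at $N$.
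\end{lem}

\begin{proof}
We treat each residue separately. List the diagonals with $M_d<N_d$, each repeated $N_d-M_d$ times, as $d_1\leq\cdots\leq d_p$. List in the same way those with $M_d>N_d$ as $d'_1\leq\cdots\leq d'_p$. If $d'_k<d_k$, the move $(d_k,d'_k)$ is backward, hence allowed. Otherwise, let $d_k\leq d<d'_k$. At least $k$ terms of the first list and at most $k-1$ terms of the second are $\leq d$. Thus $\Sigma_d(N)\geq\Sigma_d(M)+1\geq1$, and the move is allowed.

The convexity of the $\varphi_d$ gives $\Phi_\tau(M)-\Phi_\tau(N)\geq\sum_kg_\tau(d_k,d'_k)$, where $g_\tau$ is computed at $N$. The last assertion follows.
\end{proof}

\subsection{The algorithm}
We call a move \emph{improving} for an $l$-partition $\mu$ if it is backward and $g_0\leq0$ at $N(\mu)$.

\begin{lem}\label{lem:finite}
An $l$-partition has finitely many improving moves. Each of them joins two different components, and satisfies $N_{d'}<N_d$ and $g_0<0$.
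\end{lem}

\begin{proof}
Let $(d,d')$ be improving, with $d=(x,j)$ and $d'=(x',i)$. Since $|\pi_i-\pi_j|<1$, we have $N_{d'}<N_d$. Each function $N_i$ is weakly decreasing and $x'\leq x$, so $i\neq j$. Hence $g_0$ is not an integer, and $g_0<0$. By \eqref{eq:mono},
\[
N_d>N_{d'}\geq\max(s_i-x',0)\geq\max(s_j-x,0).
\]
So $d$ contains a box of $\mu$, which leaves finitely many choices for $d$. For each of them we have $s_i-N_d<x'\leq x$.
\end{proof}

The \emph{threshold} of an improving move is the positive number $-g_0/(\theta_d-\theta_{d'})$. It is the value of $\tau$ at which $g_\tau$ vanishes.

\begin{defn}\label{def:algo}
Start with $\mu=\lambda$, and repeat the following step as long as $\mu$ has an improving move. Choose an improving move with largest threshold, and write it as $d=(x_0+u,j)$, $d'=(x_0,i)$. Replace $\mu$ by the $l$-partition $\mu'$ of Corollary \ref{cor:fold}, for the fold of $(\beta_i(\mu),\beta_j(\mu)-u)$ at height $N_{d'}-N_d$.
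\end{defn}

This fold is defined, because $s_i\geq s_j-u$ by \eqref{eq:mono} and $N_{d'}-N_d<0$.

\begin{thm}\label{thm:algo}
For every $l$-partition $\lambda$, the algorithm terminates. Its output $m(\lambda)$ has the following properties.
\begin{enumerate}
\item[(a)] We have $\lambda\preceq m(\lambda)$, and $[S^\lambda:D]\leq[S^{m(\lambda)}:D]$ for every simple module $D$.
\item[(b)] If $\lambda\preceq\nu$, then $\nu\unlhd_\pi m(\lambda)$.
\end{enumerate}
In particular, $m(\lambda)$ does not depend on the choices made.
\end{thm}

\begin{proof}
We show that the following holds at every stage:
\begin{equation}\label{eq:inv}
N(\mu)\text{ lies in }\cN_\lambda\text{ and minimizes }\Phi_\tau\text{ on }\cN_\lambda\text{ for some }\tau>0.
\end{equation}
For $\mu=\lambda$, only backward moves are allowed. They all satisfy $g_\tau\geq0$ once $\tau$ exceeds the finitely many thresholds. So \eqref{eq:inv} follows from Lemma \ref{lem:exchange}.

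Suppose that \eqref{eq:inv} holds for $\mu$ and $\tau$, and let $\tau_0$ be the threshold of the chosen move. This move has $g_\tau\geq0$, so $0<\tau_0\leq\tau$. Every backward move has $g_{\tau_0}\geq0$, since $\tau_0$ is the largest threshold. Every allowed forward move has $g_{\tau_0}\geq g_\tau\geq0$. Hence $N(\mu)$ also minimizes $\Phi_{\tau_0}$.

For $x\in\Z$, put $\delta(x)=N_i(x)-N_j(x+u)$, and consider the move from $(x+u,j)$ to $(x,i)$. It is backward. The difference of the values of $\theta$ on its two diagonals does not depend on $x$, so this move has
\[
g_{\tau_0}=\delta(x)-\delta(x_0).
\]
It follows that $\delta(x_0)$ is the minimum of $\delta$. By \eqref{eq:fold}, the fold at height $\delta(x_0)$ performs exactly those of these moves for which $\delta(x)=\delta(x_0)$. They involve pairwise distinct diagonals, and each has $g_{\tau_0}=0$ and $g_0<0$. Therefore
\[
N(\mu')\in\cN_\lambda,\qquad\Phi_{\tau_0}(N(\mu'))=\Phi_{\tau_0}(N(\mu)),\qquad\Phi_0(N(\mu'))<\Phi_0(N(\mu)).
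\]
So \eqref{eq:inv} holds for $\mu'$ and $\tau_0$. The algorithm terminates because there are finitely many $l$-partitions of $n$. Corollary \ref{cor:fold} now gives (a).

Let $N=N(m(\lambda))$, and let $\tau>0$ be as in \eqref{eq:inv}. Backward moves have $g_0>0$, because the algorithm has stopped. Allowed forward moves have $g_0>g_\tau\geq0$. Thus
\begin{equation}\label{eq:strict}
N_{d'}+\pi_{d'}>N_d-1+\pi_d\quad\text{for every move }(d,d')\text{ allowed at }N.
\end{equation}
Suppose that $\lambda\preceq\nu$, and apply Lemma \ref{lem:exchange} with $M=N(\nu)$. We obtain a bijection from the boxes of $m(\lambda)\setminus\nu$ to those of $\nu\setminus m(\lambda)$, which sends a box on $d_k$ to a box on $d'_k$. By \eqref{eq:rows}, the first box has depth at most $N_{d_k}-1+\pi_{d_k}$, and the second has depth at least $N_{d'_k}+\pi_{d'_k}$. By \eqref{eq:strict}, the bijection strictly increases the depth. This proves (b).
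\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Give the $i$-th component the number $\pi_i=(i-1)/l$. The number of boxes of depth $\leq z$ is additive over the components. By \eqref{eq:DM}, it therefore suffices to find a greatest element for $\unlhd_\pi$ when the $Q_i$ lie in a single coset of $v^\Z$, the $\pi_i$ being arbitrary distinct elements of $[0,1)$.

Choose the $s_i$ modulo $e$ and permute the components, together with the $\pi_i$, so that the hypothesis of this section holds. Put $m(D)=m(\lambda_D)$. Then $[S^{m(D)}:D]\geq[S^{\lambda_D}:D]=1$ by Theorem \ref{thm:algo}(a). If $[S^\nu:D]\neq0$, then $\lambda_D\preceq\nu$ by Theorem \ref{thm:tri}, and $\nu\unlhd_\pi m(D)$ by Theorem \ref{thm:algo}(b).
\end{proof}

\subsection{The case of canonical bases}
Since the $a_{\lambda,\mu}(q)$ have non-negative coefficients, Ariki's theorem gives the following consequence. For $e=\infty$ it is Conjecture (C1).

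\begin{cor}\label{cor:C1}
For every $e$ and every $\bs\in\Z^l$, each vector $G(\lambda,\bs)$ of the canonical basis of $V_{\bs}$ involves a unique $l$-partition of minimal $b$-invariant.
\end{cor}

In the setting of \cite{JL}, the algorithm can be replaced by a formula.

\begin{prop}
Suppose that $e=\infty$, that $s_1\geq\cdots\geq s_l$ and that $\pi_i=(i-1)/l$. For each $x\in\Z$, the vector $(N_1(x),\ldots,N_l(x))$ of $m(\lambda)$ is the least partition, for the dominance order, which dominates the corresponding vector of $\lambda$.
\end{prop}

\begin{proof}
Let $(N_1,\ldots,N_l)$ be this vector. It dominates the vector of $\lambda$, and \eqref{eq:strict} for backward moves shows that it is weakly decreasing. Let $M$ be a partition which dominates the vector of $\lambda$ but not $N$. Take a maximal interval $\{i,\ldots,j-1\}$ on which the partial sums of $M$ are smaller than those of $N$. Then $N_i>M_i\geq M_j>N_j$, and the move from $(x,i)$ to $(x,j)$ is allowed. This contradicts \eqref{eq:strict}.
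\end{proof}

\begin{ex}
Take $l=2$, $\bs=(2,0)$, $\pi=(0,1/2)$ and $\lambda=((3,3),\emptyset)$, so that $b(\lambda)=6$. If $e=\infty$, then $m(\lambda)=\lambda$. If $e=3$, there is one improving move, from $(3,1)$ to $(0,2)$. The algorithm stops after one fold and gives $m(\lambda)=((3,2),(1))$, whose $b$-invariant is $5$.
\end{ex}

\section{Special characters and the Fourier transform}\label{sec:spetsial}

\subsection{Special symbols}
Suppose that $s_1\geq\cdots\geq s_l\geq s_1-1$. An $l$-partition is \emph{special} if $0\leq N_i(x)-N_j(x)\leq1$ for all $i<j$ and all $x$. Equivalently, we get a weakly decreasing sequence by reading the largest entries of the rows $1,\ldots,l$, then their second largest entries, and so on. A family contains at most one special $l$-partition, because the sum $N_1+\cdots+N_l$ then determines each $N_i$.

The following proof adapts the sorting argument of \cite{LPP}.

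\begin{prop}\label{prop:special}
The family of any $\mu$ contains a special $l$-partition $\spe$, and $b(\spe)<b(\mu)$ unless $\mu=\spe$. For any $\Bbbk$, any $e$ and any simple module $D$, we have $[S^\mu:D]\leq[S^{\spe}:D]$.
\end{prop}

\begin{proof}
Suppose that $\mu$ is not special. Choose $i<j$ such that $\delta=N_i-N_j$ takes a value outside $\{0,1\}$.

If $\min\delta<0$, fold the rows $i$ and $j$ at height $\min\delta$. By \eqref{eq:rows} and \eqref{eq:fold}, each point where the minimum is attained changes $b$ by $l(\min\delta+1)+i-j<0$.

Otherwise $\max\delta\geq2$, and we fold at height $\max\delta-1\geq s_i-s_j$. Each point where the maximum is attained changes $b$ by $l(1-\max\delta)+j-i<0$.

In both cases the family is unchanged. We conclude by induction on $b(\mu)$, using Corollary \ref{cor:fold} with $u=0$.
\end{proof}

For $e=\infty$, two Specht modules with a common composition factor have the same multiset of contents. A constructible character is thus supported on one family. Proposition \ref{prop:special} shows that it contains the special character of this family, with the largest multiplicity. This proves Conjecture (C2), and Theorem \ref{thm:B}(a) for constructible characters.

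\subsection{Generic degrees and fake degrees}
We now take the spetsial multicharge, shifted to $\bs=(p,p-1,\ldots,p-1)$ with $p\geq n$. We keep only the non-negative entries of the symbols. The resulting rows $S_1,\ldots,S_l$ have $p+1,p,\ldots,p$ entries, and all entries are at most $p+n$.

Let $\zeta=\exp(2\pi\sqrt{-1}/l)$ and let $t$ be an indeterminate. The spetsial Hecke algebra has parameters $v=t$ and $(Q_1,\ldots,Q_l)=(t,\zeta,\ldots,\zeta^{l-1})$. The generic degree $\Deg_\mu$ is the quotient of $\prod_{h=1}^n(t^{lh}-1)/(t-1)$ by the Schur element of $\mu$. We write $\xi_\mu$ for the coefficient of the lowest power of $t$ in this Schur element. (The coefficient of the highest power is $\overline{\xi_\mu}$, so Theorem \ref{thm:B}(c) does not depend on this convention.)

Put $\langle x\rangle=\prod_{h=1}^x(1-t^{lh})$. Let $z_0,\ldots,z_{lp}$ be the elements $\zeta^{i-1}t^x$ with $x\in S_i$, listed row by row and by decreasing $x$ in each row. Define
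\[
F(\mu)=\prod_{i=1}^l\Biggl(\prod_{x\in S_i}\frac{t^{(i-1)x}}{\langle x\rangle}\prod_{\substack{x,x'\in S_i\\x>x'}}(t^{lx}-t^{lx'})\Biggr),\qquad
H(\mu)=\frac{\prod_{k<k'}(z_k-z_{k'})}{\prod_i\prod_{x\in S_i}\langle x\rangle}.
\]
Malle's formulas for the fake degrees and the generic degrees (\cite[\S2]{Ma}, see also \cite{GIM}) can be written
\begin{equation}\label{eq:malle}
\Feg_\mu=\langle n\rangle\frac{F(\mu)}{F(\emptyset)},\qquad\Deg_\mu=\langle n\rangle\frac{H(\mu)}{H(\emptyset)}.
\end{equation}
We extend $\Feg$ and $\Deg$ linearly to class functions.

\subsection{The Fourier transform}
Let $E$ and $U$ be Hermitian spaces with orthonormal bases $e_1,\ldots,e_l$ and $u_0,\ldots,u_{p+n}$. Consider the $\GL(E)\times\GL(U)$-module $\Lambda=\bigwedge^{lp+1}(E\otimes U)$. We identify $\chi_\mu$ with the wedge product of the vectors $e_i\otimes u_x$, $x\in S_i$, taken in the above order. The class functions on $G(l,1,n)$ then form a subspace of the weight space $\Lambda_\omega$ of $\GL(E)$, where $\omega=(p+1,p,\ldots,p)$. Let $\pr$ be the projection of $\Lambda$ onto $\Lambda_\omega$.

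The operator $u_x\mapsto u_{x+1}$ of $\mathfrak{gl}(U)$ adds a box of content $x$ in all possible ways, without signs. It is the Chevalley generator $F_x$ of the Fock space at $q=1$. By skew Howe duality \cite{Ho}, the $\GL(E)$-highest weight vectors in $\Lambda_\omega$ form an irreducible $\GL(U)$-module, which is generated by the vector of the empty $l$-partition. Hence:
\begin{equation}\label{eq:howe}
\parbox{0.8\textwidth}{\emph{a class function is in the span of the constructible characters if and only if it is a highest weight vector for $\GL(E)$, or zero.}}
\end{equation}

Let $g=(\zeta^{(i-1)(j-1)})_{i,j}\in\GL(E)$. The \emph{Fourier transform} is the operator
\[
\cS=(\det g)^{-p}\,\pr\circ\,g
\]
on class functions. It preserves the span of each family, since $g$ commutes with $\GL(U)$. This is Malle's construction \cite[\S4]{Ma}, restricted to $\Irr G(l,1,n)$; see \cite{La2} for its formulation in terms of exterior powers. We only use the definition just given.

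\begin{thm}\label{thm:fourier}
Let $\gamma$ be a class function on $G(l,1,n)$.
\begin{enumerate}
\item[(a)] We have $\Deg(\gamma)=\Feg(\cS\gamma)$.
\item[(b)] We have $\cS\gamma=\gamma$ if and only if $\gamma$ is a linear combination of constructible characters.
\end{enumerate}
\end{thm}

\begin{proof}
A highest weight vector $w$ of weight $\omega$ generates a copy of $E\otimes\det^p$. Therefore
\begin{equation}\label{eq:hw}
\pr(gw)=g_{11}(\det g)^pw=(\det g)^pw.
\end{equation}
With \eqref{eq:howe}, this gives the ``if'' part of (b).

Part (a) is Malle's theorem, and we recall its short proof. For $0\leq k\leq lp$, let $\phi_k$ be the linear form which sends $e_i\otimes u_x$ to $t^{kx}/\langle x\rangle$ if $k\equiv i-1\bmod l$, and to $0$ otherwise. The linear form $\phi=\phi_0\wedge\cdots\wedge\phi_{lp}$ on $\Lambda$ factors through $\pr$. Computing Vandermonde determinants, we find $\phi(\chi_\mu)=\pm F(\mu)$ and $\phi(g\chi_\mu)=\pm H(\mu)$, with signs which depend only on $l$ and $p$. Now apply \eqref{eq:malle}, and apply \eqref{eq:hw} to the vector of the empty $l$-partition.

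It remains to show that a non-zero $\gamma$ with $\cS\gamma=\gamma$ is a highest weight vector. Let $C$ be the cyclic shift $e_i\mapsto e_{i+1}$ and let $\Theta=\mathrm{diag}(1,\zeta,\ldots,\zeta^{l-1})$. Then $Cg=g\Theta^{-1}$ and $gC=\Theta g$. Since $\gamma$ is an eigenvector of $\Theta$, the vector $g\gamma$ is an eigenvector of $C$. Its component of weight $\omega$ is $(\det g)^p\gamma$. So its component of weight $C^k\omega$ is $c_kC^k\gamma$, for a scalar $c_k$ with $|c_k|^2=l^{lp}$.

The $l$ weights $C^k\omega$ are distinct, and $\|g\gamma\|^2=l^{lp+1}\|\gamma\|^2$ because $g/\sqrt l$ is unitary. Hence $g\gamma$ has no other component. Thus $g\gamma$ lies in the span $Y$ of the vectors $C^k\gamma$.

The space $Y$ is stable under the diagonal torus. It is also stable under $g$, since $gC^k\gamma=\Theta^kg\gamma$. The Lie algebra of its stabilizer therefore contains the diagonal matrices, as well as the matrix $g\,\mathrm{diag}(1,0,\ldots,0)\,g^{-1}$, all of whose entries are $1/l$. So this Lie algebra is $\mathfrak{gl}(E)$, and $Y$ is a submodule with weights $C^k\omega$. The highest of these weights is $\omega$, and \eqref{eq:howe} finishes the proof.
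\end{proof}

\begin{cor}\label{cor:C3}
Let $\gamma=\sum a_\mu\chi_\mu$ be a linear combination of constructible characters, supported on a family with special member $\spe$. Then $\Deg(\gamma)=\Feg(\gamma)$ and $a_{\spe}=\sum_\mu a_\mu/\xi_\mu$.
\end{cor}

\begin{proof}
The first equality follows from Theorem \ref{thm:fourier}. Let $x_0\geq x_1\geq\cdots\geq x_{lp}$ be the entries of the symbols of the family. The valuation of $H(\mu)$ is $\sum_kkx_k$. In the special symbol, the $a$-th largest entry of row $i$ is $x_{l(a-1)+i-1}$. As the empty $l$-partition is special, \eqref{eq:malle} shows that $\Deg_\mu$ has valuation $b(\spe)$ for every $\mu$ in the family. Its lowest coefficient is $1/\xi_\mu$.

On the other hand, the lowest term of $\Feg_\mu$ is $t^{b(\mu)}$, and $b(\mu)>b(\spe)$ if $\mu\neq\spe$. The second equality follows by comparing the coefficients of $t^{b(\spe)}$.
\end{proof}

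This proves Conjecture (C3), and all of Theorem \ref{thm:B} except its statements on cellular characters.

\section{Calogero--Moser cellular characters}\label{sec:CM}

We follow the conventions of \cite[\S2]{JL}. Let $x_1,\ldots,x_n$ be the coordinates on the reflection representation, and put $K=\C(x_1,\ldots,x_n)$. Let $\sigma_k\in G(l,1,n)$ multiply the $k$-th basis vector by $\zeta$. The Gaudin algebra is the commutative $K$-subalgebra of $K[G(l,1,n)]$ generated by the elements
\[
x_k\mathcal{D}_k=\sum_{r=1}^{l-1}c_r\zeta^r\sigma_k^r-c_0\sum_{j\neq k}\sum_{r=0}^{l-1}\frac{x_k}{x_k-\zeta^rx_j}\,\sigma_k^r\,(k\,j)\,\sigma_k^{-r}.
\]
The cellular character attached to a simple module $L$ of this algebra is $\gamma_L=\sum_\mu[K\otimes V_\mu:L]\chi_\mu$, where $V_\mu$ affords $\chi_\mu$. The parameter $c$ corresponds to the multicharge $\bs$ if $c_0=-1/l$ and $\sum_{r=1}^{l-1}c_r\zeta^{ri}=s_i+\kappa$ for all $i$, where $\kappa$ is a constant.

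The next lemma rests on a change of gauge which is familiar from the trigonometric Knizhnik--Zamolodchikov equations.

\begin{lem}\label{lem:CM}
Every $\gamma_L$ is a sum of constructible characters of multicharge $\bs$.
\end{lem}

\begin{proof}
Write $V_\mu=\bigoplus_{\mathbf{a}}V_\mu[\mathbf{a}]$, where $\mathbf{a}\in\{1,\ldots,l\}^n$ and $\sigma_k$ acts on $V_\mu[\mathbf{a}]$ by $\zeta^{a_k-1}$. On this space, $\sigma_k^r(k\,j)\sigma_k^{-r}$ acts as $\zeta^{r(a_j-a_k)}(k\,j)$. Let $\Gamma$ act on $K\otimes V_\mu[\mathbf{a}]$ by $\prod_kx_k^{a_k}$. Summing over $r$, we obtain
\begin{equation}\label{eq:gauge}
\Gamma^{-1}(x_k\mathcal{D}_k)\Gamma=\kappa+X_k+\sum_{j\neq k}\Bigl(\frac{x_k^l}{x_k^l-x_j^l}-\one_{j<k}\Bigr)(k\,j),
\end{equation}
where $X_k$ is the operator on $V_\mu$ whose restriction to $V_\mu[\mathbf{a}]$ is
\[
s_{a_k}+\sum_{j\neq k}\bigl(\one_{j<k}-\one_{a_k<a_j}\bigr)(k\,j).
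\]
Letting $x_j/x_k$ tend to $0$ for all $j<k$ shows that the $X_k$ commute. The operators $X_k-\sum_{j<k}(k\,j)$ are permuted by $\mathfrak{S}_n$. Hence $\mathfrak{S}_n$ and the $X_k$ make $V_\mu$ a module over the degenerate affine Hecke algebra.

The terms of $X_k$ with $a_j\neq a_k$ increase the number of inversions of $\mathbf{a}$. The other terms add up to $s_{a_k}$ plus a Jucys--Murphy element of the stabilizer of $\mathbf{a}$. So $V_\mu$ has the same formal character, and thus the same composition factors, as the degenerate Specht module of $\mu$. By \cite{BK}, these factors are simple modules $D^\lambda$ with multiplicities $a_{\lambda,\mu}(1)$.

The right-hand side of \eqref{eq:gauge} is an element of the degenerate affine Hecke algebra over $K$ which does not depend on $\mu$. It follows that
\[
\gamma_L=\sum_\lambda[K\otimes D^\lambda:L]\sum_\mu a_{\lambda,\mu}(1)\chi_\mu.\qedhere
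\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:B}]
A cellular character is supported on one Calogero--Moser family \cite{BR}, and these families are the families of symbols \cite{Mar}. Assertions (a), (b) and (c) are preserved under sums of characters supported on the same family. They therefore pass from constructible characters to cellular characters by Lemma \ref{lem:CM}.
\end{proof}

\section{Questions}\label{sec:questions}

\subsection{Other reflection groups}
The statement of Theorem \ref{thm:A} on $b$-invariants makes sense for the Hecke algebra of any complex reflection group. Does it hold in this generality? Our proof relies on symbols, and gives no information on the exceptional groups. One can likewise ask whether Theorem \ref{thm:B} holds for the Calogero--Moser cellular characters of all spetsial groups.

\subsection{Multiplicities}
We have determined $m(D)$, but not the multiplicity $[S^{m(D)}:D]$. At the spetsial multicharge, with $e=\infty$, it is the largest decomposition number of $D$, and it would be interesting to have a combinatorial rule for it. We have also left aside the question, raised in \cite[\S6.1]{JL}, of whether the canonical basis in level three consists of monomial vectors.

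\begin{thebibliography}{GIM}

\bibitem[Ar]{Ar} S. Ariki, \emph{On the decomposition numbers of the Hecke algebra of $G(m,1,n)$}, J. Math. Kyoto Univ. 36 (1996), 789--808.

\bibitem[Bo]{Bo} C. Bonnaf\'e, \emph{Constructible characters and $b$-invariants}, arXiv:1302.2721.

\bibitem[BR]{BR} C. Bonnaf\'e and R. Rouquier, \emph{Cherednik algebras and Calogero--Moser cells}, arXiv:1708.09764.

\bibitem[Bow]{Bow} C. Bowman, \emph{The many integral graded cellular bases of Hecke algebras of complex reflection groups}, Amer. J. Math. 144 (2022), 437--504.

\bibitem[BK]{BK} J. Brundan and A. Kleshchev, \emph{The degenerate analogue of Ariki's categorification theorem}, Math. Z. 266 (2010), 877--919.

\bibitem[DM]{DM} R. Dipper and A. Mathas, \emph{Morita equivalences of Ariki--Koike algebras}, Math. Z. 240 (2002), 579--610.

\bibitem[GIM]{GIM} M. Geck, L. Iancu and G. Malle, \emph{Weights of Markov traces and generic degrees}, Indag. Math. 11 (2000), 379--397.

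\bibitem[GJ]{GJ} M. Geck and N. Jacon, \emph{Representations of Hecke algebras at roots of unity}, Springer, 2011.

\bibitem[Gr]{Gr} I. Grojnowski, \emph{Affine $\widehat{\mathfrak{sl}}_p$ controls the representation theory of the symmetric group and related Hecke algebras}, arXiv:math/9907129.

\bibitem[Ho]{Ho} R. Howe, \emph{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, The Schur lectures (1992), Israel Math. Conf. Proc. 8 (1995), 1--182.

\bibitem[JL1]{JL} N. Jacon and A. Lacabanne, \emph{On Calogero--Moser cellular characters for imprimitive complex reflection groups}, arXiv:2204.01014.

\bibitem[JL2]{JL2} N. Jacon and A. Lacabanne, \emph{On the computation of the canonical basis for irreducible highest weight $U_q(\mathfrak{gl}_\infty)$-modules}, arXiv:2601.16889.

\bibitem[Kl]{Kl} A. Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.

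\bibitem[La1]{La} A. Lacabanne, \emph{On a conjecture about cellular characters for the complex reflection group $G(d,1,n)$}, arXiv:1912.06427.

\bibitem[La2]{La2} A. Lacabanne, \emph{Fourier matrices for $G(d,1,n)$ from quantum general linear groups}, J. Algebra 586 (2021).

\bibitem[LPP]{LPP} T. Lam, A. Postnikov and P. Pylyavskyy, \emph{Schur positivity and Schur log-concavity}, Amer. J. Math. 129 (2007), 1611--1622.

\bibitem[LM]{LM} B. Leclerc and H. Miyachi, \emph{Constructible characters and canonical bases}, J. Algebra 277 (2004), 298--317.

\bibitem[Lu1]{Lu82} G. Lusztig, \emph{A class of irreducible representations of a Weyl group II}, Indag. Math. 44 (1982), 219--226.

\bibitem[Lu2]{Lu84} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Studies 107, Princeton University Press, 1984.

\bibitem[Ma]{Ma} G. Malle, \emph{Unipotente Grade imprimitiver komplexer Spiegelungsgruppen}, J. Algebra 177 (1995), 768--826.

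\bibitem[MR]{MR} G. Malle and R. Rouquier, \emph{Familles de caract\`eres de groupes de r\'eflexions complexes}, Represent. Theory 7 (2003), 610--640.

\bibitem[Mar]{Mar} M. Martino, \emph{Blocks of restricted rational Cherednik algebras for $G(m,d,n)$}, arXiv:1009.3200.

\bibitem[Mu]{Mu} K. Murota, \emph{Discrete convex analysis}, SIAM, 2003.

\bibitem[RS]{RS} B. Rhoades and M. Skandera, \emph{Temperley--Lieb immanants}, Ann. Comb. 9 (2005), 451--494.

\bibitem[Ug]{Ug} D. Uglov, \emph{Canonical bases of higher-level $q$-deformed Fock spaces and Kazhdan--Lusztig polynomials}, in Physical combinatorics, Progr. Math. 191, Birkh\"auser, 2000, 249--299.

\bibitem[We]{We} B. Webster, \emph{Rouquier's conjecture and diagrammatic algebra}, Forum Math. Sigma 5 (2017), e27.

\end{thebibliography}

\end{document}
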